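\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Tri}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}

\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The simplest linkages for lines and conics\\ via valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Kempe's problem of finding the smallest planar linkage that draws a given curve, for all curves of degree at most two. Counting the base, lines and non-circular ellipses need exactly six links, and parabolas and hyperbolas need exactly eight. We also prove that the classical straight-line linkages are the only optimal ones. Every solution with at most seven links is a cognate of Hart's inversor or of Hart's A-frame. Every solution has at least six joints, and one with six joints is such a cognate or a Peaucellier linkage. The proofs study the span of the link rotations by means of valuations. The same method classifies the paradoxical motions of planar linkages with seven links, no two of which turn together.
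\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Drawing plane curves with hinged bars is a subject that goes back to Watt and Chebyshev. In 1876 Kempe~\cite{K76} argued that an arc of any real algebraic curve can be drawn in this way; see~\cite{KM02} for a complete proof. His mechanisms are very large, and he closed by proposing a search for ``the simplest linkworks that will describe particular curves.'' We count the fixed base as a link, and put his question in the following form.

\begin{problem}\label{problem:kempe}
Given a real algebraic plane curve $X$, find the least number of links in a planar linkage with revolute joints that draws an arc of $X$.
\end{problem}

The worst case among curves of degree $d$ is known up to a constant factor~\cite{A08}, and there are economical constructions for rational curves~\cite{G17}. These results do not give the exact answer for a particular curve.

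The most studied instance is the straight line. Peaucellier's solution~\cite{P73} has eight links and six joints. Hart found two solutions with six links, the inversor~\cite{H75} and the A-frame~\cite{H77}, which were generalized by Sylvester and Kempe~\cite{K77} and by Darboux~\cite{D79a}. It is well known that a four-bar linkage cannot draw a line. Ellipses can also be drawn with six links, an observation that to our knowledge is due to Darboux, and any conic can be drawn with eight by attaching an inversor to a four-bar. We know of no earlier proof that eight links are ever necessary for a conic, or that the classical list of optimal straight-line linkages is complete.

\begin{example}\label{ex:intro}
Take a base of length $3$ and hinge legs of lengths $4$ and $2$ to its ends. Join the legs, three quarters of the way up, by a crossbar of length $3/2$. To their tips hinge arms of lengths $1$ and $2$ respectively, and hinge the arms together. This is an A-frame. On one branch of its motion the apex moves on a line, and the midpoint of the longer arm moves on an ellipse with semi-axes $1$ and $3$ (see Example~\ref{ex:aframe}).
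\end{example}

Many different linkages draw the same curve. As in Roberts' theorem on four-bars~\cite{R75}, one can often permute the rotations of the links and adjust the dimensions to match. Sherman, Hauenstein and Wampler~\cite{SHW21} find such \emph{cognates} by solving linear equations. It is therefore natural to classify the rotations themselves. They are functions of modulus one on the configuration curve, and the loops of the linkage are linear relations among them. This leads to a second problem.

\begin{problem}\label{problem:rank}
Describe the sets of functions of constant modulus on a real algebraic curve that span a vector space of small dimension, and the plane curves parametrized by elements of that space.
\end{problem}

We approach Problem~\ref{problem:rank} through the zeros and poles of the rotations. Studying a linkage at these non-real points is an established idea: it underlies Wampler's treatment of singular foci~\cite{W04}, the bond theory of Heged\"us, Schicho and Schr\"ocker~\cite{HSS13}, and the edge colorings of Grasegger, Legersk\'y and Schicho~\cite{GLS19}. The form we use is that each such point covers the rotations by two proper subspaces of their span (Lemma~\ref{lem:cover}). This needs no genericity assumption and no list of kinematic chains, and it gives the following results.

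\begin{enumerate}
\item If a linkage with at most seven links draws a curve that misses the circular points at infinity, then the curve is a line or an ellipse, and the linkage is a cognate of one of Hart's two linkages (Theorem~\ref{thm:hart} and Corollary~\ref{cor:unique}).
\item The answer to Problem~\ref{problem:kempe} is $6$ for lines and non-circular ellipses, and $8$ for parabolas and hyperbolas (Theorem~\ref{thm:conics}).
\item A straight-line linkage has at least six joints. With six joints it is a cognate of one of Hart's linkages or a Peaucellier linkage (Theorem~\ref{thm:joints}).
\item A linkage with seven links should not have one degree of freedom, by the parity of the usual count of constraints. The exceptions in which no two links turn together form three explicit families (Theorem~\ref{thm:seven}). They also account for all non-obvious ways in which six links can draw a circle.
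\end{enumerate}

The mechanisms that occur are classical. What is new is the proof that there are no others, and the lower bounds that follow.

Section~\ref{sec:motions} sets up motions and their rank, and proves the lemmas used throughout. Section~\ref{sec:small} contains the classifications: Hart's linkages in~\ref{sec:hart}, linkages with six joints in~\ref{sec:joints}, and paradoxical linkages in~\ref{sec:seven}. In Section~\ref{sec:examples} we verify the matching constructions and assemble the answer to Problem~\ref{problem:kempe}.

\section{Motions of linkages}\label{sec:motions}

\subsection{Linkages and their rotations}

We identify the plane with $\CC$ and write $\TT$ for the unit circle.

\begin{defn}
A \emph{linkage} consists of a finite set $J$ of \emph{joints} and $N$ \emph{links}, numbered $0,\dots,N-1$. Link $j$ is an injective map $\zeta_j\colon J_j\to\CC$, where $J_j\subset J$ and $|J_j|\ge2$. The sets $J_j$ form a connected hypergraph on $J$. Link $0$ is the \emph{base}, and one joint $P$ is the \emph{tracing point}. A \emph{configuration} is a pair $(z,\theta)\in\CC^J\times\TT^N$ with $z|_{J_0}=\zeta_0$ and
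\[
z_u-z_w=\theta_j\,\bigl(\zeta_j(u)-\zeta_j(w)\bigr)\qquad\text{for all } j \text{ and all } u,w\in J_j .
\]
We write $p=z_P$.
\end{defn}

A link may carry many joints and a joint may belong to many links. The tracing point counts as a joint even if it lies on only one link.

By connectedness every $z_u$ is a linear form in $\theta$. The configuration space $\Conf$ is the subset of $\TT^N$ defined by $\theta_0=1$ and by linear \emph{loop equations}. To describe these, form the \emph{link graph}, a multigraph whose vertices are the links, by choosing for each joint a tree on the links that contain it. Each cycle gives a nonzero equation involving only its own links, and these equations span all loop equations. So if there are $n$ independent loop equations, the link graph has at least $N-1+n$ edges.

\begin{defn}\label{def:draw}
A linkage \emph{draws} an irreducible real algebraic curve $X$ if there is an open semialgebraic subset of $\Conf$ on which $p$ takes infinitely many values, all lying on $X$.
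\end{defn}

This is a weak requirement. It allows redundant constraints, idle degrees of freedom, and other branches of the motion on which $P$ leaves $X$.

\begin{defn}
A \emph{motion} is an open, semialgebraic, real analytic arc $\Gamma$ contained in $\Conf$. Links $i$ and $j$ \emph{turn together} if $\theta_i/\theta_j$ is constant on $\Gamma$. The motion is \emph{constrained} if $\Gamma$ is relatively open in the subset of $\Conf$ where all these constant ratios have the same values as on $\Gamma$.
\end{defn}

If the linkage has one degree of freedom, then every arc in the regular part of $\Conf$ is constrained. In general we have the following reduction.

\begin{lem}\label{lem:reduce}
A linkage that draws $X$ has a constrained motion on which $p$ is nonconstant and lies on $X$.
\end{lem}

\begin{proof}
The regular part of the open set in Definition~\ref{def:draw} is dense and has finitely many components. So we may shrink this set to an analytic manifold on which $dp$ has real rank one. If its dimension is at least two, some $d\theta_j$ is independent of $dp$ at some point. Fixing the value of $\theta_j$ near that point lowers the dimension and keeps $dp\ne0$. Repeating this, we reach an arc that is open in a subset of $\Conf$ obtained by fixing some of the $\theta_j$.
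\end{proof}

Fix a motion. The $\theta_j$ generate a field $K$ of transcendence degree one over $\CC$, on which complex conjugation acts by $\bar\theta_j=1/\theta_j$. Choose one $\theta_j$ from each class of links that turn together, including $\theta_0=1$. We call the resulting set $U$ the set of \emph{rotations}, and put
\[
m=|U|,\qquad V=\operatorname{span}_{\CC}U\subset K,\qquad r=\dim V .
\]
We call $r$ the \emph{rank} of the motion. The position of any point on any link is an element of $V$.

\begin{defn}
Two motions are \emph{cognate} if their fields can be identified, respecting conjugation, so that their rotations agree up to order and constant factors, and their tracing points agree up to a similarity $p\mapsto\alpha+\gamma p$.
\end{defn}

\subsection{Valuations and rank}

A \emph{place} is a normalized discrete valuation $v$ of $K/\CC$. Its conjugate is given by $\bar v(f)=v(\bar f)$, and $f(v)$ denotes the value of $f$ at $v$. If $f\neq0$ has constant modulus, then $v(\bar f)=-v(f)$.

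\begin{lem}\label{lem:cover}
Let $W\subset K^*$ be a finite set of pairwise non-proportional functions of constant modulus, spanning a space of dimension $n$. For a place $v$ put
\[
W_+=\{f\in W: v(f)>\min v(W)\},\qquad W_-=\{f\in W: v(f)<\max v(W)\}.
\]
Then each of $W_+$ and $W_-$ spans a space of dimension less than $n$, and $W=W_+\cup W_-$ unless $v$ is constant on $W$. Consequently $|W|\le2^{n-1}$.
\end{lem}

\begin{proof}
An element of minimal valuation is not in the span of $W_+$. Applying this to the conjugate functions gives the claim for $W_-$. If $|W|\ge2$, some ratio of elements of $W$ has a pole, so some place is not constant on $W$. The bound follows by induction on $n$.
\end{proof}

In particular any three rotations are independent, and a space of dimension three contains at most four of them. We call a dependent set of four such functions a \emph{four-bar}. Its relation has four nonzero coefficients. On a four-bar a place attains its minimum at least twice, and by conjugation also its maximum. Hence:
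\begin{equation}\label{eq:split}
\text{a place is constant on a four-bar, or takes two values, each twice.}
\end{equation}

The next proposition is the usual count of constraints. It needs an argument, because a real solution set can have smaller dimension than the count predicts.

\begin{prop}\label{prop:rank}
A constrained motion with $m\le6$ or $N\le7$ satisfies $m\ge2r-2$. In particular $r\le4$.
\end{prop}

\begin{proof}
Substitute the constant ratios into the loop equations. This gives a space $\Rel\subset\CC^U$ of relations, of some dimension $n\le m-r$. The motion $\Gamma$ is open in their solution set in a torus of dimension $m-1$. It suffices to show that $2n\ge m-2$, so suppose that $2n\le m-3$.

Every rotation occurs in some relation. Otherwise it could be turned freely relative to the others, and since two of the others have a nonconstant ratio, $\Gamma$ would not be open in the solution set. So either $n=1$, or $n=2$ and $m=N=7$.

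The $2n$ real equations have dependent differentials at every point of $\Gamma$, since otherwise the solution set would have dimension at least two there. So at every point of $\Gamma$ there is a nonzero $\rho\in\Rel$ for which all $\rho_j\theta_j$ are real. If $\rho_i\rho_j\ne0$, then $\theta_i/\theta_j$ equals one of two numbers determined by $\rho_i/\rho_j$. A given value of $\rho_i/\rho_j$ can therefore occur at only finitely many points of $\Gamma$. This excludes $n=1$.

If $n=2$, the link graph has seven vertices and at least eight edges. It then has a cycle of length at most five: it contains either two cycles of total length at most $8$, or a theta graph whose three cycles have total length at most $16$. The relation $\rho^0$ of this cycle omits two links $i$ and $j$. Every $\rho\in\Rel$ that is not a multiple of $\rho^0$ has $\rho_i\rho_j\ne0$, with one and the same ratio $\rho_i/\rho_j$. These relations and the multiples of $\rho^0$ account for only finitely many points of $\Gamma$, a contradiction.
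\end{proof}

\subsection{Dyads}\label{sec:dyads}

Let $s\in K$ be nonconstant with $s\bar s=1$, and let $a,b>0$. We use the notation
\begin{equation}\label{eq:notation}
d=a+bs,\qquad e=b+as=s\bar d,\qquad D=d\bar d=e\bar e,\qquad t=d/e .
\end{equation}
Note that $t\bar t=1$, and that $\CC(D)$ is the subfield of $\CC(s)$ fixed by $s\mapsto1/s$.

\begin{defn}
A \emph{dyad} with lengths $c,c'>0$ is a function $\mu\in K$ with $|d\mu|=c$ and $|d(1-\mu)|=c'$.
\end{defn}

A dyad describes two hinged bars that span the vector $d$, or equally the vector $e$. With $k=c^2-c'^2$ we have
\begin{equation}\label{eq:dyad}
\mu+\bar\mu=1+\frac kD,\qquad \mu\bar\mu=\frac{c^2}{D},\qquad D^2(\mu-\bar\mu)^2=H(D),
\end{equation}
where $H(D)=\bigl(D-(c+c')^2\bigr)\bigl(D-(c-c')^2\bigr)$ has distinct roots. Thus $\mu$ and $\bar\mu$ are the two roots of a quadratic equation over $\CC(s)$.

\begin{lem}\label{lem:dyad}
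Let $\mu,\nu$ be dyads, and let $G$ be the Galois group of $K_0=\CC(s,\mu,\nu)$ over $\CC(s)$.
\begin{itemize}
\item[(a)] At a pole $w$ of $s$, the pair $(\mu,\bar\mu)$ takes the value $(1,0)$ or $(0,1)$, and $s(\mu-\mu(w))$ is finite. In $K_0$ the function $s$ has $|G|$ simple poles, distinguished by the values of $(\mu,\nu)$. An element of $G$ changes the value of $\mu$ exactly when it moves $\mu$, and likewise for $\nu$.
\item[(b)] If $\mu\in\CC(s)$, then $\{d\mu,\,d(1-\mu)\}$ is $\{a,\,bs\}$ or $\{ast,\,bt\}$.
\item[(c)] If no element of $G$ moves exactly one of $\mu$ and $\nu$, then the two dyads have the same lengths up to order, and $\nu\in\{\mu,\bar\mu,1-\mu,1-\bar\mu\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $w(D)=w(s)<0$, so \eqref{eq:dyad} gives the two possible values. The equations $D\mu\bar\mu=c^2$ and $D(1-\mu)(1-\bar\mu)=c'^2$ then show that $D(\mu-\mu(w))$ is finite. An element of $G$ that moves $\mu$ sends it to $\bar\mu$, which gives the rest.

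(b) In this case $H(D)$ is a square in $\CC(s)$, so each of its two factors has a double zero in $s$. The critical values of $D$ are $(a\pm b)^2$, so $\{c,c'\}=\{a,b\}$. If $(c,c')=(a,b)$, the two roots are $a/d$ and $a/\bar d$, and these give the stated pairs.

(c) The function $\rho=(\mu-\bar\mu)/(\nu-\bar\nu)$ is fixed by $G$, so it lies in $\CC(s)$. Its square is the ratio $H_1(D)/H_2(D)$ of the two quadratics. Hence $\rho(\infty)=\pm1$ and $\rho(1/s)=\pm\rho(s)$. Since $\bar\rho=\rho$, we have $\rho(0)=\overline{\rho(\infty)}=\rho(\infty)$. So $\rho(1/s)=\rho(s)$ and $\rho\in\CC(D)$. As $H_1$ and $H_2$ are monic with distinct roots, $H_1=H_2$. The lengths therefore agree up to order, and $\nu$ or $1-\nu$ satisfies the same quadratic as $\mu$.
\end{proof}

\section{Motions of small rank}\label{sec:small}

\subsection{Hart motions}\label{sec:hart}

Consider a moving quadrilateral $a+bs=x+y$, where $x$ and $y$ have constant modulus. Conjugating and multiplying by $s$ gives its mirror image $b+as=s\bar x+s\bar y$, which again has sides parallel to $1$ and $s$. Such pairs of quadrilaterals appear in the constructions of Kempe~\cite{K75} and Hart~\cite{H77}.

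\begin{defn}
A \emph{Hart motion} is a motion with exactly six rotations which, up to constant factors, are
\[
1,\quad s,\quad x,\quad y,\quad s\bar x,\quad s\bar y,\qquad\text{where } a+bs=x+y .
\]
It is \emph{special} if the quadrilateral is an antiparallelogram in the sense that $\{x,y\}=\{ast,bt\}$. In that case $t$ is nonconstant, so $a\ne b$.
\end{defn}

Expanding $|a-x|^2=|y-bs|^2$ shows that
\begin{equation}\label{eq:ell}
\ell=ax-bs\bar y\qquad\text{satisfies}\qquad \ell+\bar\ell=a^2-b^2+|x|^2-|y|^2 .
\end{equation}
So the point $\ell\in V$ moves on a line. It is not constant, because three rotations are independent.

In the coordinates $(p,\bar p)$ the circular points at infinity are $[1:0:0]$ and $[0:1:0]$. If $p$ moves on a curve whose complex projective closure misses them, then $p$ and $\bar p$ have the same poles. This applies to lines and to all conics other than circles.

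\begin{thm}\label{thm:hart}
Consider a motion with $r\le4$ and $m\ge2r-2$, for instance a constrained motion of a linkage with at most seven links. Suppose that $p\in V$ is nonconstant and moves on a curve that misses the circular points. Then the motion is a Hart motion. If it is not special, then $p=\alpha+\gamma\ell$. If it is special, then $p=\alpha+\gamma t+\delta/t$. Here $\alpha,\gamma,\delta\in\CC$, so the curve is a line or an ellipse.
\end{thm}

\begin{proof}
\emph{Step 1: there are two four-bars sharing the base.} Let $v$ be a pole of $p$, and hence of $\bar p$. Then $\min v(U)<0<\max v(U)$. So the rotation $1$ lies in both $U_+$ and $U_-$, and Lemma~\ref{lem:cover} gives
\[
2r-1\le m+1\le|U_+|+|U_-|\le2^{r-1}.
\]
Since $r\ge 2$, this forces $r=4$ and $m\ge6$, and one of the two sets has four elements. Replacing $v$ by $\bar v$ if necessary, we may assume that $U_-$ is a four-bar. By \eqref{eq:split} it consists of two rotations of minimal valuation, the rotation $1$, and one more rotation of valuation $0$. Then $U_+$ has $m-2$ elements. So $m=6$, and $U_+$ is a four-bar as well.

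After rescaling, the relation of $U_-$ reads $x+y=a+bs$ with $a,b>0$ and $|s|=1$, where $v(s)=0$ and $x,y$ have poles at $v$. As $\bar x$ and $\bar y$ vanish at $v$, so does $\bar d$, and thus $s(v)=-b/a$. The relation of $U_+$ writes a linear polynomial in $s$ as a sum $x'+y'$ of two functions vanishing at $v$. We may therefore scale it to $x'+y'=b+as$. In the notation \eqref{eq:notation}, we have $x=d\mu$ and $x'=e\nu$ for dyads $\mu,\nu$, and $K=\CC(s,\mu,\nu)$.

\emph{Step 2: the four-bars are mirror images.} Write
\[
p=\alpha+\beta s+\gamma x+\delta x'.
\]
Since $p$ and $\bar p$ have poles at $v$, both $\gamma$ and $\delta$ are nonzero. At a pole $w$ of $s$ the function $\bar p$ is finite by Lemma~\ref{lem:dyad}(a), so $p$ is finite too. By the same lemma this means that
\begin{equation}\label{eq:finite}
\beta+\gamma b\,\mu(w)+\delta a\,\nu(w)=0\qquad\text{for every pole $w$ of $s$.}
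\end{equation}
So no element of $G$ moves exactly one of $\mu$ and $\nu$. By Lemma~\ref{lem:dyad}(c), after exchanging $x'$ and $y'$ if necessary, $\nu=\mu$ or $\nu=\bar\mu$.

Suppose that $\nu=\mu$. Both $x=d\mu$ and $\bar x'=\bar e\bar\mu$ have poles at $v$, so both $\mu$ and $\bar\mu$ do. Evaluating
\[
|y|^2/|x|^2=(1-\mu)(1-\bar\mu)/(\mu\bar\mu)
\]
at $v$ gives $|x|=|y|$. Then $1-\mu=\bar\mu$ by \eqref{eq:dyad}, and we exchange $x'$ and $y'$ once more. So in all cases we may take $\nu=\bar\mu$. This says that $x'=s\bar x$ and $y'=s\bar y$, and the motion is a Hart motion.

\emph{Step 3: the tracing point.} If $\mu\notin\CC(s)$, then $(\mu,\nu)$ takes the values $(1,0)$ and $(0,1)$ at the poles of $s$. So \eqref{eq:finite} defines a subspace of $V$ of dimension two. It contains $1$ and $\ell=ax+bx'-be$, so these span it.

If $\mu\in\CC(s)$, then the motion is special by Lemma~\ref{lem:dyad}(b), because $x$ and $y$ are not constant. Now $V$ is spanned by $1,s,t,1/t$. Since $p$ is finite at $s=\infty$, it does not involve $s$.
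\end{proof}

\subsection{Linkages with six joints}\label{sec:joints}

The size of a linkage can also be measured by its joints. Hart's linkages have eight or seven, counting the tracing point, while Peaucellier's has six. We allow the classical variant in which his rhombus is replaced by a kite.

\begin{defn}\label{def:peau}
A \emph{Peaucellier linkage} has base $AO$ and bars $OB$, $AY$, $BY$, $PY$, $AZ$, $BZ$, $PZ$, where $|OA|=|OB|$, $|PY|=|BY|$, $|PZ|=|BZ|$ and
\[
|AY|^2-|BY|^2=|AZ|^2-|BZ|^2=k\ne0 .
\]
\end{defn}

Place $A$ at $0$ and $O$ at $a>0$, so that $B=d=a(1+s)$. By \eqref{eq:dyad} the point $k/\bar d$ has the distances from $Y$ and $Z$ required of $P$. It moves on a line, since
\begin{equation}\label{eq:inverse}
1/d+1/\bar d=1/a\qquad\text{when } a=b .
\end{equation}
We first show that the conditions in Definition~\ref{def:peau} are forced by the graph. From now on $Y$ and $Z$ also denote the positions of these joints.

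\begin{prop}\label{prop:peau}
Let $Y=d\mu$ and $Z=d\nu$, where $\mu,\nu$ are dyads with lengths $c_1,c_1'$ and $c_2,c_2'$, and put $k_i=c_i^2-c_i'^2$. Let $p\in K$ move on a line, with $|p-Y|$ and $|p-Z|$ constant. If $1,s,Y,Z,p$ are linearly independent, then $a=b$, $k_1=k_2\ne0$, and $p=k_1/\bar d$.
\end{prop}

\begin{proof}
Write the line as $\omega p+\bar\omega\bar p=h$ with $|\omega|=1$ and $h$ real. The functions $p$ and $\bar p$ have the same poles, while $Y$ and $p-Y$ have constant modulus. This gives three facts, which hold equally for $Z$.
\begin{itemize}
\item At a pole of $p$, the function $Y$ has a zero or a pole.
\item At a common pole of $p$ and $Y$, the function $p-Y$ vanishes.
\item At a pole $v$ of $Y$ where $p$ is finite, $v(\bar p)\ge-v(Y)$.
\end{itemize}

\emph{Step 1: if $p$ and $s$ have a common pole, then $c_1'=c_2'$ and $c_1\ne c_2$.} At such a place $\bar Y$ and $\bar Z$ are finite. So $Y$ and $Z$ have poles, $(\mu,\nu)$ takes the value $(1,1)$, and $Y-Z$ vanishes. The function $d-Y=c_1'^2/(\bar d-\bar Y)$ takes the value $c_1'^2/a$, and similarly for $Z$. Hence $c_1'=c_2'$. If also $c_1=c_2$, then $\nu\in\{\mu,\bar\mu\}$, and the value $(1,1)$ forces $Y=Z$, which is excluded.

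\emph{Step 2: $p$ has a pole where $s\ne0,\infty$.} Suppose not. The poles of $p$ are stable under conjugation, so Step 1 applies. Thus $k_1\neq k_2$, and the two dyads do not have the same lengths in either order. By Lemma~\ref{lem:dyad}(c) some element of $G$ moves exactly one of them, say $\mu$. Put $n=[K:K_0]$.

The poles of $p$ with $s=\infty$ lie over the one place of $K_0$ with value $(1,1)$, and there $p$ has the same order as $s$. Counting their conjugates too, we get $\deg\bar p=\deg p\le2n$. The place of $K_0$ with $s=\infty$ and value $(0,1)$ is a pole of $Z$, so it contributes at least $n$ zeros of $\bar p$. If $Z\in\CC(s,\nu)$ had a pole with $s$ finite, then $s\ne0$ there, and this pole would contribute at least $2n$ more. So $Z$ has no such pole.

It follows that $\nu\notin\CC(s)$, since otherwise $Z$ would be a linear polynomial in $s$. The trace of $Z$ from $\CC(s,\nu)$ to $\CC(s)$ is $d+k_2/\bar d$. It has no finite pole, so $k_2=0$. But now $|G|=4$, so the same argument applies to $Y$ and gives $k_1=0$. This contradicts $k_1\ne k_2$.

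\emph{Step 3: $a=b$ and $k_1=k_2\ne0$.} Let $v$ be a pole of $p$ with $s(v)\ne0,\infty$. Conjugating if necessary, we may assume that $Y$ has a pole at $v$. By \eqref{eq:dyad},
\begin{equation}\label{eq:YZ}
Y\bar d+\bar Yd=D+k_1,\qquad Z\bar d+\bar Zd=D+k_2 .
\end{equation}
Hence $v(\bar d)\ge-v(Y)>0$. We claim that $d$ vanishes at $v$ as well. If $Z$ vanishes at $v$, this follows from the second equation.

Otherwise $Z$ has a pole at $v$ and $Y-Z$ vanishes there. Subtracting the equations \eqref{eq:YZ} and evaluating at $v$ gives $k_1=k_2$, and so
\begin{equation}\label{eq:perp}
(Y-Z)\bar d+(\bar Y-\bar Z)d=0 .
\end{equation}
If $c_1=c_2$, then $\nu=\bar\mu$ and $(Y-Z)^2=H(D)/\bar d^{\,2}$. This does not vanish at $v$, since $v(H(D))\le v(D)\le2v(\bar d)$. So $c_1\ne c_2$. Then $\bar Y-\bar Z=c_1^2/Y-c_2^2/Z$ has valuation $-v(Y)\le v(\bar d)$, and \eqref{eq:perp} gives $v(d)>0$.

As $d$ and $\bar d$ have a common zero, we get $a=b$, $s(v)=-1$ and $d=s\bar d$. Put $q=k_1/\bar d$. By \eqref{eq:YZ} we have $Y-q=d-s\bar Y$, which vanishes at $v$. So $k_1\ne0$, and $p-q$ vanishes at $v$.

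It remains to prove $k_1=k_2$ when $Z$ vanishes at $v$. In that case the conjugate argument shows that $\bar Z-k_2/d$ and $\bar p-k_2/d$ vanish at $v$. By \eqref{eq:inverse}, the function
\[
\frac{\omega k_1}{\bar d}+\frac{\bar\omega k_2}{d}=\frac{\omega k_1-\bar\omega k_2}{\bar d}+\frac{\bar\omega k_2}{a}
\]
takes the value $h$ at $v$. Hence $\omega k_1=\bar\omega k_2=ah$. So $\omega$ is real, $k_1=k_2$, and $p+\bar p=k_1/a=q+\bar q$.

\emph{Step 4: $p=q$.} Equation \eqref{eq:perp} now holds in both cases. The function
\[
M=p(\bar Y-\bar Z)+\bar p(Y-Z)=|Y|^2-|Z|^2-|p-Y|^2+|p-Z|^2
\]
is constant, and we claim that it is zero.

Suppose that $Z$ vanishes at $v$. Then $p-q$ is purely imaginary and $q/d$ is real, so \eqref{eq:perp} gives $M=(p-q)(\bar Y-\bar Z-Y+Z)$. At $v$ the first factor vanishes and the second takes the value $-k_1/a$. So $M=0$.

Suppose that $Z$ has a pole at $v$. Then $c_1\ne c_2$ and $k_1=k_2\ne0$, so the dyads do not have the same lengths in either order. Neither lies in $\CC(s)$, by Lemma~\ref{lem:dyad}(b) with $t=1$. Thus $|G|=4$, and there is a pole of $s$ with value $(1,1)$. There $p$ is finite by Step 1, $Y-Z$ is finite by Lemma~\ref{lem:dyad}(a), and $\bar p,\bar Y,\bar Z$ vanish. Again $M=0$.

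So $p$ and $d$ are both perpendicular to $Y-Z$. Hence $p/d$ is real, that is, $p=s\bar p$. The equation of the line now gives $p=hs/(\omega s+\bar\omega)$. This function has a pole at $s=-1$, so it is a constant multiple of $q$. Since $p-q$ vanishes at $v$, we have $p=q$.
\end{proof}

\begin{thm}\label{thm:joints}
Suppose that in a constrained motion the tracing point is nonconstant and moves on a line. Then the linkage has at least six joints. If it has exactly six, then either the motion is a Hart motion, with $p$ as in Theorem~\ref{thm:hart}, or the linkage is a Peaucellier linkage after repeated bars are deleted.
\end{thm}

\begin{proof}
Assume that $|J|\le6$. The space $V$ is spanned by the differences $z_u-z_w$, so $r\le|J|-1$. If equality holds, the functions $z_u$ are affinely independent over $\CC$. Then every link has two joints, and different pairs of joints give different rotations. After deleting repeated bars, the linkage is a graph on $J$ with $m$ edges. It has no triangle, because three rotations are independent. It is not complete bipartite, because then every joint would be on the base or adjacent to it, and so would be fixed or move on a circle.

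If $r\le4$, then $m\ge2r-2$. This is Proposition~\ref{prop:rank} for $m\le6$, and is trivial for $m\ge7$. By Theorem~\ref{thm:hart} we have a Hart motion, so $r=4$ and $m=6$. If $|J|\le5$, we would obtain a triangle-free graph with five vertices and six edges. The only such graph is $K_{2,3}$, which is excluded.

If $r=5$, then $|J|=6$, and the graph has at least eight edges by Proposition~\ref{prop:rank}. A triangle-free graph on six vertices that contains a pentagon has at most seven edges. So our graph is bipartite. Since it is not complete bipartite, it is $K_{3,3}$ with one edge removed. The missing edge must join $P$ to an end $O$ of the base, which gives the graph of Definition~\ref{def:peau}. Proposition~\ref{prop:peau} now applies, and $p=k_1/\bar d$ gives $|PY|=|BY|$ and $|PZ|=|BZ|$ by \eqref{eq:dyad}.
\end{proof}

\subsection{Paradoxical linkages}\label{sec:seven}

A linkage that moves although the count of constraints says it should not is called paradoxical; see~\cite{S22} for a survey. Kempe~\cite{K78} and Darboux~\cite{D79b} studied those made of two quadrilaterals hinged side to side, which have eight links. Burmester's focal mechanism is among them, and its relation to the A-frame is discussed by Wunderlich~\cite{W68}. We now treat seven links, joined in any way. The mechanisms that appear are of these classical kinds.

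\begin{thm}\label{thm:seven}
Let $U$ consist of seven pairwise non-proportional functions of constant modulus, spanning a space of dimension four, whose ratios generate $K$. After dividing by one of them, and up to constant factors, $U$ is one of the following.
\begin{itemize}
\item[(I)] $\{1,\,t_i,\,t_it_j\}$ with distinct $i,j\in\{1,2,3\}$.
\item[(II)] $\{1,\,t_it_j\}$ with distinct $i,j\in\{1,2,3,4\}$, where there are two real places $w,w'$ with $t_i(w')=-t_i(w)$ for all $i$.
\item[(III)] $\{1,\,\theta_{ij}\}$ with distinct $i,j\in\{1,2,3,4\}$, where $K$ has genus one,
\[
\dv\theta_{ij}=\bar Q_i+\bar Q_j-Q_i-Q_j,
\]
and the four divisors $\bar Q_i-Q_i$ lie in one class of order two.
\end{itemize}
In cases {\rm(I)} and {\rm(II)}, $K$ is rational and $t_i$ is a function of modulus one with divisor $\bar Q_i-Q_i$. In all cases the places $Q_i,\bar Q_i$ are distinct.
\end{thm}

\begin{proof}
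\emph{Step 1: the places give lines of a Fano plane.} Let $v$ be a place that is not constant on $U$. By Lemma~\ref{lem:cover} one of $U_\pm$ is a four-bar. If $v$ split it into two pairs, the other set would have five elements, which is impossible. So $v$ takes just two values on $U$, one on a four-bar and one on the complementary triple. Let $\Tri$ be the set of triples that arise in this way.

By \eqref{eq:split}, two different triples of $\Tri$ meet in exactly one point. Any two elements of $U$ are separated by some triple, since their ratio has a pole. So the triples do not all have a common point, and three of them meet pairwise in three distinct points. Exactly four other triples meet each of these three once, and the seven together are the lines of a Fano plane on $U$. Thus $\Tri$ is a set of lines of this plane, and it contains a triangle.

For $T\in\Tri$, let $n_T$ be the sum of $\max v(U)-\min v(U)$ over the places $v$ that take their lower value exactly on $T$. By conjugation, the places that take their upper value exactly on $T$ give the same sum. Put $n_T=0$ for the remaining lines.

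\emph{Step 2: comparison with one four-bar.} Fix $T\in\Tri$. Let $F=U\setminus T$, and let $K_F$ be the field generated by the ratios of elements of $F$. Let $T',T''$ be the other two lines through a point of $T$. They split $F$ into two pairs. We claim:
\begin{itemize}
\item[(i)] if $K=K_F$, then $K$ has genus at most one, and $n_{T'}+n_{T''}\le1$;
\item[(ii)] if $K\ne K_F$ and $T'\in\Tri$, then $T''\in\Tri$.
\end{itemize}

For (i), scale $F=\{x_0,\dots,x_3\}$ so that $\sum x_i=0$, and put $\lambda_i=|x_i|^2$. The conjugate relation $\sum\lambda_i/x_i=0$ defines a cubic in the projective plane $\sum x_i=0$, and $K_F$ is the function field of one of its components. Say $T'\cap F=\{x_0,x_1\}$. A place that is larger on $x_0,x_1$ than on $x_2,x_3$ is centered at the point $x_0=x_1=0$. There the cubic is smooth, with tangent $\lambda_0x_1+\lambda_1x_0=0$, and $x_0/x_2$ is a local parameter. So there is at most one such place, and its two values differ by one. These are exactly the places counted by $n_{T'}+n_{T''}$.

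For (ii), divide all functions by an element of $F$. Let $z_1$ be the common point of $T$ and $T'$, and let $z_2$ be another element of $T$. Neither lies in the span of $F$, which has codimension one. So after scaling, $z_1-z_2$ lies in this span, and hence in $K_F$. As in \eqref{eq:dyad}, the functions $\mu=z_1/(z_1-z_2)$ and $\bar\mu$ are the roots of a quadratic over $K_F$, and $K=K_F(\mu)$. The nontrivial automorphism $\sigma$ of $K/K_F$ exchanges them. So $\sigma(z_1/z_2)=\bar z_1/\bar z_2$, which is a constant multiple of $z_2/z_1$. Let $v$ be a place with triple $T'$. The place $v\circ\sigma$ agrees with $v$ on $F$, so its triple is $T'$ or $T''$. It has the opposite sign on $z_1/z_2$, so its triple is $T''$.

\emph{Step 3: $K=K_F$ for every $T\in\Tri$.} Suppose that this fails for $T$. By (ii), every other line of $\Tri$ is one of three concurrent lines of $\Tri$. By (i), it then fails for every line of $\Tri$. So whenever $\Tri$ contains two lines through a point, it contains the third. As $\Tri$ contains a triangle, it consists of all seven lines.

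The relations among the elements of $U$ form a space of dimension three, and the seven coordinates are linear forms on it. For each line, the relation of the complementary four-bar is a zero of exactly the three forms on that line. This realizes the Fano plane in $\PP^2(\CC)$, which is impossible.

\emph{Step 4: the divisors.} By (i), no three lines of $\Tri$ are concurrent, and $n_T=1$ for each of them. So $\Tri$ is a triangle $T_1,T_2,T_3$ or a quadrilateral $T_1,\dots,T_4$. In both cases exactly one element of $U$ lies on no $T_i$, and we divide by it. If $Q_i$ is the unique place that takes its lower value on $T_i$, then
\[
\dv\theta=\sum_{i\,:\,\theta\in T_i}(\bar Q_i-Q_i)\qquad\text{for }\theta\in U .
\]
For a triangle, the index sets are the subsets of $\{1,2,3\}$ of size at most two. This is case (I).

For a quadrilateral, they are the empty set and the six pairs. If $K$ has genus one, any two of the nonzero classes of $\bar Q_i-Q_i$ add up to zero, which gives (III).

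If $K$ is rational, we get $U=\{1,t_it_j\}$. Up to a constant factor, $t_2=(t_1-q)/(1-\bar qt_1)$ for some $q\in\CC$ with $|q|\ne0,1$. Let $w,w'$ be the places where $t_1=\pm q/|q|$. Both $t_1$ and $t_2$ take opposite values at $w$ and $w'$. For $i=3,4$, the four-bar $\{1,t_1t_2,t_1t_i,t_2t_i\}$ gives a relation
\[
\alpha+\beta t_1t_2=t_i\,(\gamma t_1+\delta t_2).
\]
The functions $\alpha+\beta t_1t_2$ and $\gamma t_1+\delta t_2$ both have polar divisor $Q_1+Q_2$. If the second vanished at $w$, both would vanish at $w$ and $w'$, and $t_i$ would be constant. So evaluating at $w$ and $w'$ gives $t_i(w')=-t_i(w)$. This is case (II).
\end{proof}

\begin{cor}\label{cor:seven}
In a constrained motion of a linkage with seven links, no two of which turn together, the rotations are as in Theorem~\ref{thm:seven}. If a point of a linkage with at most six links moves on a circle during a constrained motion, then either the radius turns together with a link, or the radius and the rotations form a set as in Theorem~\ref{thm:seven}.
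\end{cor}

\begin{proof}
By Lemma~\ref{lem:cover} and Proposition~\ref{prop:rank}, the pair $(m,r)$ is $(2,2)$, $(4,3)$, $(6,4)$ or $(7,4)$. This gives the first claim. The radius is an element of $V$ of constant modulus. If it is not proportional to a rotation, then $m+1\le2^{r-1}$, so $(m,r)=(6,4)$.
\end{proof}

\section{Constructions and examples}\label{sec:examples}

We now check that every motion in our classification is realized by a linkage of the stated size. The constructions are classical, and we give them in the notation \eqref{eq:notation}. In each of them the position of one link determines the others up to finitely many choices, away from finitely many configurations. So a general arc of the motion is open in the configuration space.

\begin{example}[Hart's A-frame]\label{ex:aframe}
Take a Hart motion with $a\ne b$, and put $\kappa=(a^2-b^2)/a$. The base has joints $O_1=0$ and $O_2=a^2-b^2$. One leg carries $O_1$, $M_1=\kappa x$ and $L_1=ax$. The other carries $O_2$, $M_2=O_2-\kappa y$ and $L_2=O_2-ay$. The crossbar $M_1-M_2=\kappa bs$ has constant length, and two arms meet at the apex
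\[
L_1-bs\bar y=L_2+bs\bar x=\ell .
\]
This linkage has six links, and by \eqref{eq:ell} its apex draws a line.

In the special case $x=ast$, $y=bt$, the points carried by the second arm are $O_2-abt+\delta/t$ with $\delta\in\CC$. Up to similarity these are all the points $\alpha+\gamma t+\delta/t$ with $\gamma\ne0$. They draw lines when $|\delta|=ab$, and ellipses of every shape for other values of $\delta$. Example~\ref{ex:intro} is the case $a=2$, $b=1$.
\end{example}

\begin{example}[Hart's inversor]\label{ex:inversor}
Let $B=x+y$, where $|x|\ne|y|$ are constant, and put $\sigma=B/\bar B$. The quadrilateral with vertices
\[
-x,\qquad x,\qquad x+2y,\qquad -x+2\sigma\bar y
\]
has sides of constant length, the third being $-2\sigma\bar x$. The midpoints of its first two sides are $0$ and $B$. The midpoint of the fourth is
\begin{equation}\label{eq:cell}
\sigma\bar y-x=(|y|^2-|x|^2)/\bar B .
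\end{equation}
So four links, one of them pinned to the base at $0$, perform an inversion. If a crank makes $B=a(1+s)$, then $\sigma=s$. We obtain six links in a Hart motion with $a=b$, and the point \eqref{eq:cell} is $-\ell/a$. Every Hart motion with $a=b$ arises in this way, since $|x|=|y|$ would give $s\bar y=x$.

Peaucellier's original linkage, with a rhombus, has the same six rotations. It is therefore a cognate of Hart's inversor.
\end{example}

Combining these examples with Theorem~\ref{thm:hart} gives the uniqueness of Hart's linkages.

\begin{cor}\label{cor:unique}
Suppose that in a constrained motion of a linkage with at most seven links, the tracing point is nonconstant and moves on a line or a non-circular ellipse. Then the motion is cognate to that of Hart's inversor, or of an A-frame traced at its apex, or of a special A-frame traced at a point of an arm.
\end{cor}

\begin{example}[Conics with eight links]\label{ex:conic}
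Let $X$ be a nondegenerate conic with real points, other than a circle. Its function field is rational, and the coordinate $\bar p$ has degree two. Choose a point $O$ of the plane, not on $X$, such that $\bar p-\bar O$ has two distinct zeros. Neither zero is real and they are not conjugate, since otherwise $p-O$ and $\bar p-\bar O$ would have a common zero. So there is a parameter $s$ of modulus one in which these zeros are $\infty$ and $-b/a$, with $a,b>0$ and $a\ne b$. Comparing poles gives
\[
B:=1/(\bar p-\bar O)=\alpha+\beta s+\gamma t,\qquad\beta\ne0 .
\]
Since $a+bs=ast+bt$, the points
\[
\alpha,\qquad \alpha+\beta s,\qquad \alpha+\beta s-\beta t,\qquad \alpha-\beta a/b
\]
are the joints of a four-bar linkage, and $B$ is a point of its middle link. Attach the four links of Example~\ref{ex:inversor} at $0$ and $B$. By \eqref{eq:cell} they trace a constant multiple of $p-O$. After a similarity, this linkage with eight links draws $X$.
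\end{example}

\begin{thm}\label{thm:conics}
The least number of links in a linkage that draws $X$ is as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$X$ & circle & line & non-circular ellipse & parabola & hyperbola\\ \hline
links & $2$ & $6$ & $6$ & $8$ & $8$
\end{tabular}
\end{center}
The least number of joints in a linkage that draws a line is six.
\end{thm}

\begin{proof}
The case of a circle is trivial. The other upper bounds are Examples~\ref{ex:aframe} and~\ref{ex:conic} and Peaucellier's linkage. Suppose that a linkage with $N\le7$ draws a line or a conic other than a circle. By Lemma~\ref{lem:reduce} and Theorem~\ref{thm:hart} it has a Hart motion, so $N\ge6$, and the curve is a line or an ellipse. The bound on joints follows from Lemma~\ref{lem:reduce} and Theorem~\ref{thm:joints}.
\end{proof}

\begin{example}[Paradoxical linkages with seven links]
Take any data as in Theorem~\ref{thm:seven}. For $i,j\le3$, put $\phi_i=t_i$ and $\psi_{ij}=t_it_j$ in case (I). In cases (II) and (III), let $\phi_i$ and $\psi_{ij}$ be the functions indexed by $\{i,4\}$ and $\{i,j\}$.

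Each set $\{1,\phi_i,\phi_j,\psi_{ij}\}$ lies in a space of dimension three, and so is a four-bar. In case (I) this space consists of the functions with at most simple poles at $Q_i,Q_j$. In case (III) the allowed poles are $Q_i,Q_j,Q_4$. In case (II) we allow the same three poles and require equal values at $w$ and $w'$.

Pivot three links with rotations $\phi_i$ at distinct points $O_i$ of the base. Scale each relation to the form
\[
O_i+\alpha\phi_i+\beta\psi_{ij}=O_j+\gamma\phi_j ,
\]
and join the corresponding two links by a bar of length $|\beta|$. This is a moving linkage with seven links and nine joints, so all three families occur. For instance, case (II) is obtained from $t_j=(s-q_j)/(1-q_js)$ with distinct $q_j\in(-1,1)$. Case (III) is obtained on $\CC/(\ZZ+i\tau\ZZ)$, with $\tau>0$, from four distinct points $Q_j$ of imaginary part $\tau/4$.
\end{example}

For parabolas and hyperbolas we have found the optimal number of links, but we have not classified the optimal linkages. That would require solving Problem~\ref{problem:rank} in rank five, as would a list of all straight-line linkages with eight links. Proposition~\ref{prop:peau} settles one case of that rank.

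\end{document}
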